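\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\co}{\colon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xt}{\widetilde{\X}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\both}[2]{\underset{#2}{\overset{#1}{\rightleftarrows}}}

\title[A change of basis for singular crossings]{A change of basis for Manion's singular-crossing bimodules}
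\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manion associated to a singular crossing a $DA$ bimodule over Ozsv{\'a}th--Szab{\'o}'s algebra $\B(2)$, and verified its structure relations by listing their terms. We give a short proof by a change of basis, which removes all the higher actions from the most complicated summand. We also obtain short proofs of Manion's theorems on the simplified bimodule and on the $DD$ bimodule for any number of strands.
\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology \cite{HFKOrig,RasmussenThesis} is the part of Heegaard Floer theory that deals with knots, and its original definition requires counting holomorphic disks. Following the pattern of bordered Floer homology \cite{LOTBorderedOrig,LOTBimodules}, Ozsv{\'a}th--Szab{\'o} \cite{OSzNew} developed an algebraic approach in which a knot projection is cut into horizontal slices. A cut meeting $n$ strands is assigned an algebra such as $\B(n)$, and a slice is assigned a $DA$ bimodule, a kind of $\A_\infty$ bimodule.

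Knot Floer homology extends to singular knots by work of Ozsv{\'a}th--Stipsicz--Szab{\'o} \cite{OSSz}, so one would like bimodules for singular crossings as well. Alishahi--Dowlin \cite{AlishahiDowlin} gave one construction, using dg bimodules. Manion \cite{ManionSingular} gave another, guided by the Heegaard diagram of \cite{OSSz}. His bimodule $\X^{DA}$ has $24$ generators and has higher actions with two, three, and four algebra inputs. We reprove his main theorem.

\begin{theorem}[Theorem 1.1 of \cite{ManionSingular}]\label{thm:DA}
The operations in Definition~\ref{def:XDA} make $\X^{DA}$ a graded $DA$ bimodule over $(\B(2),\B(2))$.
\end{theorem}

The proof in \cite[Section 5.1]{ManionSingular} takes the structure relations one arity at a time, lists the composable pairs of operations and the factorizations of inputs, and matches up the resulting terms over several pages. Manion later introduced a matrix notation for checks of this kind \cite[Section 2]{ManionTrivalent}, which arranges the same terms as the square of a matrix. The singular-crossing bimodule built from trivalent vertices in that paper is defined over a different algebra. We know of no other proof of Theorem~\ref{thm:DA}.

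Our proof changes basis before checking any relation. It is standard that a $DA$ bimodule can be encoded by one differential $D$ with coefficients in a cobar algebra; see \cite[Remark 2.2.35]{LOTBimodules}, and \cite{Zhan} for its use in cancellation arguments. The relation $D^2=0$ can then be tested on any generating set, including one that involves the algebra inputs. On the summand of $\X^{DA}$ over $\B(2,2)$, which accounts for most of the original proof, we split off a cancelling pair and make two substitutions. All the higher actions disappear, and three identities for an ordinary chain complex remain. The summand over $\B(2,1)$ reduces to two commuting squares and the relations $R_1R_2=L_2L_1=0$. The first of these calculations also gives the following statement, which we have not found in the literature.

\begin{theorem}\label{thm:Strict}
The summand of $\X^{DA}$ over $(\B(2,2),\B(2,2))$ is isomorphic, as a graded $DA$ bimodule, to the one obtained from it by setting $\delta^1_3=\delta^1_4=\delta^1_5=0$.
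\end{theorem}

Manion's other two main results concern a smaller model $\Xt^{DA}$, and a $DD$ bimodule $\X_i^{DD}$ in which strands $i$ and $i+1$ of $n$ cross. They take little additional work.

\begin{theorem}[cf. Theorem 1.2 of \cite{ManionSingular}]\label{thm:Simplified}
$\Xt^{DA}$ is a graded $DA$ bimodule, and $\X^{DA}$ is isomorphic to the direct sum of $\Xt^{DA}$ and a contractible bimodule. In particular, $\X^{DA}$ and $\Xt^{DA}$ are homotopy equivalent.
\end{theorem}

\begin{theorem}[Theorem 1.3 of \cite{ManionSingular}]\label{thm:Global}
For $1\le i\le n-1$, the operation in Definition~\ref{def:Global} makes $\X_i^{DD}$ a graded $DD$ bimodule over $(\B(n),\B^!(n))$.
\end{theorem}

The proofs take only definitions from the literature. Two of their ingredients do have counterparts in \cite{ManionSingular}: the factorizations in Lemma~\ref{lem:Five} occur in Section 5.1 there, and the division of the global relation into three parts follows Section 7 there.

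\subsection*{Organization}
Sections~\ref{sec:Bordered} and \ref{sec:Algebras} recall the bordered formalism and the algebras. Section~\ref{sec:Local} defines $\X^{DA}$ and proves Theorems~\ref{thm:DA}, \ref{thm:Strict}, and \ref{thm:Simplified}. Section~\ref{sec:Global} proves Theorem~\ref{thm:Global}. Numbered references to \cite{ManionSingular} follow the arXiv version.

\section{Bordered algebra}\label{sec:Bordered}

We work over $\F=\F_2$. The material in this section is standard \cite{LOTBimodules}.

\subsection{\texorpdfstring{$DD$}{DD} bimodules}
Let $\A$ be a dg algebra with idempotent ring $\I$, and let $X$ be a left $\I$-module. An $\I$-linear map $\delta^1\co X\to M:=\A\otimes_{\I}X$ extends uniquely to a map $D\co M\to M$ satisfying
\[
D(\xi m)=(\partial\xi)m+\xi\,Dm \qquad (\xi\in\A,\ m\in M).
\]
The pair $(X,\delta^1)$ is a \emph{type $D$ structure} if $D^2=0$. A \emph{$DD$ bimodule} over a pair of algebras is a type $D$ structure over their tensor product. The map $D^2$ is always $\A$-linear, so it vanishes as soon as it vanishes on a set of generators of the $\A$-module $M$.

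\subsection{\texorpdfstring{$DA$}{DA} bimodules}
Let $\B=\I\oplus\B_+$ be an augmented algebra with zero differential. A \emph{$DA$ bimodule} over $(\B,\B)$ is an $(\I,\I)$-bimodule $X$ with bimodule maps $\delta^1_{\ell+1}\co X\otimes\B^{\otimes\ell}\to\B\otimes X$ for $\ell\geq 0$ (tensor products over $\I$) such that
\begin{multline}\label{eq:DA}
\sum_{j=0}^{\ell}(\mu\otimes\id)(\id\otimes\delta^1_{\ell-j+1})\big(\delta^1_{j+1}(x,c_1,\dots,c_j),c_{j+1},\dots,c_\ell\big)\\
+\sum_{j=1}^{\ell-1}\delta^1_{\ell}(x,c_1,\dots,c_jc_{j+1},\dots,c_\ell)=0,
\end{multline}
where $\mu$ is multiplication. Our operations are always strictly unital: $\delta^1_2(x,1)=1\otimes x$, and an operation with two or more algebra inputs vanishes if one of them is $1$. If some $c_j=1$, then \eqref{eq:DA} reduces to a sum of two equal terms. Thus we need only specify the operations, and check \eqref{eq:DA}, for inputs in $\B_+$.

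Suppose that $\B_+$ has a basis in which each element has a left and a right idempotent, the product of two basis elements is a basis element or zero, and each basis element has finitely many factorizations.

\begin{definition}
The \emph{cobar algebra} $\Omega$ is the path algebra of the quiver with a vertex for each primitive idempotent of $\I$ and an arrow $[c]$ for each basis element $c$ of $\B_+$, running from the left idempotent of $c$ to the right one. We write $[c_1|\cdots|c_\ell]$ for the path $[c_1]\cdots[c_\ell]$. The differential is the derivation with
\[
\partial[c]=\sum_{c'c''=c}[c'|c''].
\]
It squares to zero because $\B$ is associative.
\end{definition}

Given operations on $X$ with finitely many terms, regard $X$ as a left $\I\otimes_{\F}\I$-module and put $\A=\B\otimes_{\F}\Omega$. Record each term $c\otimes y$ of $\delta^1_{\ell+1}(x,c_1,\dots,c_\ell)$, for basis elements $c_j\in\B_+$, as a term $(c\otimes[c_1|\cdots|c_\ell])\,y$ of $Dx$.

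\begin{lemma}[cf. Remark 2.2.35 of \cite{LOTBimodules}]\label{lem:Cobar}
The relations \eqref{eq:DA} hold if and only if $D^2=0$.
\end{lemma}

\begin{proof}
The coefficient of $[c_1|\cdots|c_\ell]$ in $D^2x$ is the left side of \eqref{eq:DA}. The first sum comes from concatenation in $\Omega$, and the second from $\partial$.
\end{proof}

Reading coefficients in the same way turns an $\A$-linear map $F$ into a morphism of $DA$ bimodules, compatibly with composition, and turns $DF+FD$ into the differential of that morphism. Isomorphisms and homotopies may therefore be constructed on the $\A$-modules.

\section{Ozsv{\'a}th--Szab{\'o}'s algebras}\label{sec:Algebras}

\subsection{Definitions}
We use the quiver presentation \cite{MMW} of the algebras of \cite{OSzNew}, composing paths from left to right.

\begin{definition}
Consider the quiver whose vertices are the subsets $\x\subset\{0,\dots,n\}$, called \emph{I-states}. For $1\le j\le n$, there is a loop $U_j$ at every vertex. Whenever $\x\cap\{j-1,j\}=\{j-1\}$, there is an arrow $R_j$ from $\x$ to $(\x\setminus\{j-1\})\cup\{j\}$ and an arrow $L_j$ in the opposite direction. The algebra $\B(n)$ is the path algebra modulo the following relations, imposed wherever the paths exist:
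\begin{itemize}
\item $U_j$ commutes with every arrow, and $U_j=0$ at $\x$ if $\x\cap\{j-1,j\}=\varnothing$;
\item $R_jL_j=U_j$ and $L_jR_j=U_j$;
\item $R_jR_{j+1}=0$ and $L_{j+1}L_j=0$;
\item arrows whose indices differ by more than one commute.
\end{itemize}
The dg algebra $\B^!(n)$ is obtained by adjoining central elements $C_1,\dots,C_n$ with $C_j^2=0$ and $\partial C_j=U_j$. We write $\Ib_{\x}$ for the idempotent at $\x$, and $\B(n,k)$ for the summand of $\B(n)$ with $|\x|=k$.
\end{definition}

Each relation identifies two paths or kills one, so the nonzero classes of paths form a basis of $\B(n)$. We use this basis to form the cobar algebra.

\begin{convention}
A symbol such as $R_1$ or $[R_1|R_2]$, with no idempotent specified, stands for the sum of all paths with that label. Paths that cannot be composed multiply to zero.
\end{convention}

\subsection{Gradings}
A degree is a pair consisting of a homological degree in $\Z$ and an Alexander degree in $\Z\langle\tau_1,\beta_1,\dots,\tau_n,\beta_n\rangle$. In $\B(n)$, the generators $R_j,L_j,U_j$ have degrees $(0,\tau_j)$, $(0,\beta_j)$, $(0,\tau_j+\beta_j)$. In $\B^!(n)$, the generators $R_j,L_j,C_j,U_j$ have degrees $(1,-\beta_j)$, $(1,-\tau_j)$, $(1,-\tau_j-\beta_j)$, $(2,-\tau_j-\beta_j)$. In $\Omega$ we set $\deg[c]=(1,0)-\deg c$. For both kinds of bimodule, the grading condition of \cite{ManionSingular} then says that $D$ has degree $(1,0)$.

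\subsection{Five elements of the cobar algebra}
For $n=2$, abbreviate $0,1,2$ by $A,B,C$ and write I-states as words. Apart from loops, the quivers of $\B(2,1)$ and $\B(2,2)$ are
\[
A\both{R_1}{L_1}B\both{R_2}{L_2}C
\qquad\text{and}\qquad
AB\both{R_2}{L_2}AC\both{R_1}{L_1}BC.
\]
Note that $U_1=R_1L_1$ and $U_2=L_2R_2$ at every I-state not containing $B$, both sides being zero when the path does not exist. In the cobar algebra $\Omega$ of $\B(2)$, put
\begin{gather*}
a=[R_1|R_2],\qquad b=[L_2|L_1],\qquad p=[R_1|U_2|L_1],\qquad q=[L_2|U_1|R_2],\\
h=\Ib_{AC}\big([U_1|U_2]+[L_2U_1|R_2]+[R_1|L_1U_2]\big).
\end{gather*}
Here $a$ runs from $A$ to $C$ and $b$ from $C$ to $A$. The element $p$ is a sum of loops at $A$ and $AC$, the element $q$ is a sum of loops at $C$ and $AC$, and $h$ is a sum of loops at $AC$.

\begin{lemma}\label{lem:Five}
We have $\partial a=\partial b=0$, $\ \partial p=ab$, $\ \partial q=ba$, and $\partial h=(p+q)\Ib_{AC}$.
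\end{lemma}

\begin{proof}
The elements $R_j$ and $L_j$ do not factor. The middle entry $U_2$ of $p$ factors only as $R_2L_2$ at $B$, and not at all at $BC$. The middle entry $U_1$ of $q$ factors only as $L_1R_1$ at $B$, and not at all at $AB$. This gives the first four identities. In $\B(2,2)$, the paths representing the two longer entries of $h$ are $L_2U_1=U_1L_2=R_1L_1L_2$ and $L_1U_2=U_2L_1=L_1L_2R_2$. So at $AC$ we have
\begin{align*}
\partial[U_1|U_2]&=[R_1|L_1|U_2]+[U_1|L_2|R_2],\\
\partial[L_2U_1|R_2]&=q+[U_1|L_2|R_2]+[R_1|L_1L_2|R_2],\\
\partial[R_1|L_1U_2]&=p+[R_1|L_1|U_2]+[R_1|L_1L_2|R_2],
\end{align*}
and the sum is $p+q$.
\end{proof}

\section{The local \texorpdfstring{$DA$}{DA} bimodule for a singular crossing}\label{sec:Local}

\subsection{Definitions}
Let $\A=\B(2)\otimes\Omega$. We omit the tensor sign, so that $a,b,p,q,h$ commute with the elements $R_j,L_j,U_j$ of the first factor.

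There are three types of generator, with the following pairs of left and right idempotents:
\begin{gather*}
S\co\ (\varnothing,\varnothing),\ (A,A),\ (C,C),\ (AC,AC);\\
W\co\ (B,A),\ (BC,AC);\qquad\quad E\co\ (B,C),\ (AB,AC).
\end{gather*}
Let $e_S,e_W,e_E\in\A$ be the corresponding sums of idempotents $\Ib_{\x}\otimes\Ib_{\y}$, and put $\sigma=\tau_1+\tau_2+\beta_1+\beta_2$.

\begin{definition}[Definition 5.1 of \cite{ManionSingular}]\label{def:XDA}
For each name in the following table, $\X^{DA}$ has one basis element for every pair of idempotents of that type. We write $x_r$ for the sum of the basis elements with the $r$th name.
\[
\begin{array}{l|cccccccc}
 & x_1&x_2&x_3&x_4&x_5&x_6&x_7&x_8\\ \hline
\text{name}& S^-_t&W_t&S^-_b&E_b&W_b&S^+_b&E_t&S^+_t\\
\text{homological degree}&1&0&0&0&-1&-1&-1&-2\\
\text{Alexander degree}&0&\beta_1&\tau_2+\beta_2&\tau_2&\sigma-\tau_1&\tau_2+\beta_2&\sigma-\beta_2&\sigma
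\end{array}
\]
With the abbreviation $y_5=x_5+L_1x_6$, the operations are given by
\begin{equation}\label{eq:D}
\begin{aligned}
Dx_1&=(L_2b+R_1U_2h)x_2+(R_1a+L_2U_1h)x_4+R_1p\,y_5+L_2q\,x_7+U_1U_2h^2x_8,\\
Dx_2&=L_1x_1+(a+L_1L_2h)x_7+L_1p\,x_8,\\
Dx_3&=U_2x_1+(L_2b+R_1U_2h)y_5+U_2q\,x_8,\\
Dx_4&=R_2x_1+(b+R_2R_1h)y_5+R_2q\,x_8,\\
Dx_5&=U_2x_2+L_1x_3+(aR_2+L_1U_2h)x_8,\\
Dx_6&=x_3+L_2x_4,\\
Dx_7&=R_2R_1x_2+U_1x_4+(bL_1+R_2U_1h)x_8,\\
Dx_8&=R_1y_5+L_2x_7.
\end{aligned}
\end{equation}
\end{definition}

The bimodule is the direct sum of three summands, over $\B(2,k)$ for $k=0,1,2$. In the summand $k=1$, we write $x^A$ and $x^C$ for the two components of an element $x$ of type $S$.

\begin{remark}
Expanding \eqref{eq:D} gives Manion's lists term for term. For $k=2$, his generator $(r)$ is $x_r$. For $k=1$, his generators $(1),\dots,(12)$ are
\[
x_1^A,\ x_1^C,\ x_2,\ x_3^A,\ x_3^C,\ x_4,\ x_5,\ x_6^A,\ x_6^C,\ x_7,\ x_8^A,\ x_8^C.
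\]
The terms linear in $a,b,h$ form $\delta^1_3$, those containing $p$ or $q$ form $\delta^1_4$, and the nine terms of $h^2$ form $\delta^1_5$.
\end{remark}

To see that \eqref{eq:D} respects idempotents, consider the six arrows
\begin{equation}\label{eq:Triangle}
S\both{R_1}{L_1}W,\qquad S\both{L_2}{R_2}E,\qquad W\both{a}{b}E.
\end{equation}
Each arrow $\xi\co T\to T'$ satisfies $e_T\xi=\xi e_{T'}$, while $U_1,U_2,p,q,h$ commute with all the idempotents. Up to these last five factors, every monomial in \eqref{eq:D} is a path in \eqref{eq:Triangle} from the type of the input to the type of the output, as required. For the gradings, we have
\[
\deg a=(2,-\tau_1-\tau_2),\quad \deg b=(2,-\beta_1-\beta_2),\quad \deg h=(2,-\sigma),
\]
and $\deg p=\deg q=(3,-\sigma)$. Adding these to the degrees in the table shows that each term of $Dx_r$ has degree $\deg x_r+(1,0)$. The other gradings in \cite{ManionSingular} come from this one by an overall shift and by homomorphisms of grading groups, so they are respected too.

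\subsection{Checking the \texorpdfstring{$DA$}{DA} bimodule relations}

\begin{proof}[Proof of Theorem~\ref{thm:DA}]
By Lemma~\ref{lem:Cobar}, we must show that $D^2=0$ on $M=\bigoplus_r\A x_r$.

\smallskip\noindent\emph{Step 1: the cancelling pair.}
In \eqref{eq:D} we have $Dx_3=L_2Dx_4$. Setting $y_3=x_3+L_2x_4$, we get
\begin{equation}\label{eq:Pair}
Dx_6=y_3,\qquad Dy_3=0,\qquad Dy_5=U_2x_2+L_1L_2x_4+(aR_2+L_1U_2h)x_8.
\end{equation}
Thus $M=N\oplus\Mt$, where $N$ is generated by $x_6,y_3$ and $\Mt$ by $x_1,x_2,x_4,y_5,x_7,x_8$. Both are preserved by $D$, and $D^2=0$ on $N$. For $k=0$, the map $D$ vanishes on the generators of $\Mt$. It remains to treat $\Mt$ for $k=2$ and $k=1$.

\smallskip\noindent\emph{Step 2: the summand $k=2$.}
Here $a=b=0$, $\partial q=0$, and $\partial h=p+q$. Replace $x_1$ and $x_2$ by
\[
y_1=x_1+R_1h\,y_5+q\,x_8,\qquad y_2=x_2+L_1h\,x_8.
\]
The differential becomes
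\begin{equation}\label{eq:Strict}
\begin{aligned}
Dx_8&=R_1y_5+L_2x_7, &\qquad Dx_4&=R_2y_1,\\
Dy_5&=U_2y_2+L_1L_2x_4, & Dy_2&=L_1y_1,\\
Dx_7&=R_2R_1y_2+U_1x_4, & Dy_1&=0.
\end{aligned}
\end{equation}
Four of these formulas merely regroup \eqref{eq:D} and \eqref{eq:Pair}. The other two follow from the Leibniz rule:
\begin{align*}
Dy_2&=L_1\big(x_1+L_2h\,x_7+p\,x_8+(p+q)x_8+h(R_1y_5+L_2x_7)\big)=L_1y_1,\\
Dy_1&=Dx_1+R_1(p+q)y_5+R_1h(U_2x_2+L_1L_2x_4+L_1U_2h\,x_8)+q(R_1y_5+L_2x_7)=0.
\end{align*}
In the last line the two copies of $R_1q\,y_5$ cancel, and the other five terms are those of $Dx_1$. By \eqref{eq:Strict}, $D^2$ kills $y_1$, $y_2$, and $x_4$, and
\begin{gather*}
D^2y_5=(U_2L_1+L_1L_2R_2)y_1=0,\qquad D^2x_7=(R_2R_1L_1+U_1R_2)y_1=0,\\
D^2x_8=(R_1U_2+L_2R_2R_1)y_2+(R_1L_1L_2+L_2U_1)x_4=0.
\end{gather*}

\smallskip\noindent\emph{Step 3: the summand $k=1$.}
Here $h=0$, and the paths $L_1L_2$ and $R_2R_1$ do not exist. Replace $x_1^A$ and $x_1^C$ by $y_1^A=x_1^A+p\,x_8^A$ and $y_1^C=x_1^C+q\,x_8^C$, and put
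\[
f=L_2x_2+a\,x_8^C,\qquad g=R_1x_4+b\,x_8^A.
\]
The differential becomes
\begin{align*}
Dx_2&=L_1y_1^A+a\,x_7, & Dy_1^A&=ag, & Dx_7&=L_1g, & Dx_8^C&=L_2x_7,\\
Dx_4&=R_2y_1^C+b\,y_5, & Dy_1^C&=bf, & Dy_5&=R_2f, & Dx_8^A&=R_1y_5.
\end{align*}
Only the second column needs a calculation, which uses $\partial p=ab$ and $\partial q=ba$:
\begin{align*}
Dy_1^A&=R_1a\,x_4+R_1p\,y_5+ab\,x_8^A+pR_1y_5=ag,\\
Dy_1^C&=L_2b\,x_2+L_2q\,x_7+ba\,x_8^C+qL_2x_7=bf.
\end{align*}
Now $Df=L_2L_1y_1^A=0$ and $Dg=R_1R_2y_1^C=0$, so $D^2$ kills the generators in the two middle columns. Finally,
\[
D^2x_2=(L_1a+aL_1)g=0,\quad D^2x_4=(R_2b+bR_2)f=0,\quad D^2x_8=R_1R_2f+L_2L_1g=0.
\]
This proves the theorem.
\end{proof}

\begin{remark}\label{rem:Universal}
The proof that $D^2=0$ used nothing about $\Omega$ beyond the idempotents of $a,b,p,q,h$ and the identities of Lemma~\ref{lem:Five}. It applies to any five such elements of a dg algebra over the same idempotent ring.
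\end{remark}

\subsection{Simplifying the local \texorpdfstring{$DA$}{DA} bimodule}

The substitutions above are unitriangular and preserve degrees and idempotents, so they define isomorphisms of graded $DA$ bimodules.

\begin{proof}[Proof of Theorem~\ref{thm:Strict}]
For $k=2$, discarding the higher actions amounts to replacing $p,q,h$ by zero in \eqref{eq:D}. By Remark~\ref{rem:Universal}, Steps 1 and 2 apply both before and after this replacement. In both cases they identify the module with the direct sum of $N$ and \eqref{eq:Strict}, in which $p,q,h$ do not appear.
\end{proof}

The bimodule $\Xt^{DA}$ is defined in \cite[Sections 2.8 and 5.2]{ManionSingular} by cancelling the terms $x_6\to x_3$. That is, one deletes $x_3$ and $x_6$, and for each zig-zag $z\to x_3\leftarrow x_6\to w$ one adds a term $z\to w$ labeled by the product of the two outer labels.

\begin{proof}[Proof of Theorem~\ref{thm:Simplified}]
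The only zig-zag is $x_5\to x_3\leftarrow x_6\to x_4$, with product $L_1L_2$. Comparing with \eqref{eq:D} and \eqref{eq:Pair}, we see that $x_5\mapsto y_5$ identifies the operations of $\Xt^{DA}$ with the differential on $\Mt$. The complement $N$ is contracted by the $\A$-linear map $y_3\mapsto x_6$, $x_6\mapsto0$.
\end{proof}

\subsection{The local \texorpdfstring{$DD$}{DD} bimodule}\label{sec:LocalDD}

Replace $\Omega$ by $\B^!(2)$, replace each second I-state by its complement, and take
\[
a=L_1L_2,\qquad b=R_2R_1,\qquad p=L_1C_2R_1,\qquad q=R_2C_1L_2,\qquad h=\Ib_BC_1C_2
\]
in the second tensor factor. Then \eqref{eq:D} becomes the operation on the bimodule $\X^{DD}$ of \cite[Definition 4.1]{ManionSingular}.

\begin{corollary}\label{cor:LocalDD}
$\X^{DD}$ is a graded $DD$ bimodule over $(\B(2),\B^!(2))$.
\end{corollary}

\begin{proof}
The five elements have the same degrees as before, and the complementary idempotents. We have $\partial a=\partial b=0$, $\partial p=L_1U_2R_1=ab$, $\partial q=R_2U_1L_2=ba$, and $\partial h=(U_1C_2+C_1U_2)\Ib_B=(p+q)\Ib_B$. Now apply Remark~\ref{rem:Universal}.
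\end{proof}

This operation is unchanged if $p,q,h$ are replaced by the central elements $U_1C_2$, $C_1U_2$, $C_1C_2$ of $\B^!(2)$. Indeed, each monomial of \eqref{eq:D} containing $p$ meets the vertex $W$ of \eqref{eq:Triangle}, where $p=U_1C_2$. Each monomial containing $q$ meets $E$, where $q=C_1U_2$ (in $Dx_3$, write $U_2=L_2R_2$). Each monomial containing $h$ has a first tensor factor involving both indices $1$ and $2$, and so vanishes unless $k=2$.

\section{The global \texorpdfstring{$DD$}{DD} bimodule for a singular crossing}\label{sec:Global}

\subsection{Definitions}
Fix $1\le i\le n-1$ and let $\A=\B(n)\otimes\B^!(n)$. An idempotent $\Ib_{\x}\otimes\Ib_{\y}$ has type $S$ if $\x$ and $\y$ are complementary and $i\notin\x$. It has type $W$ (respectively $E$) if $i$ lies in both sets, $i-1$ (respectively $i+1$) lies in neither, and every other element of $\{0,\dots,n\}$ lies in exactly one. Define $e_S,e_W,e_E$ and $x_1,\dots,x_8$ from these types as before, replacing the indices $1,2$ by $i,i+1$ in the degrees.

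Let $D_{\loc}$ be given by \eqref{eq:D}, with the same change in the indices of $R,L,U$ and with
\begin{gather*}
a=1\otimes L_iL_{i+1},\qquad b=1\otimes R_{i+1}R_i,\\
p=1\otimes U_iC_{i+1},\qquad q=1\otimes C_iU_{i+1},\qquad h=1\otimes C_iC_{i+1}.
\end{gather*}
For $j\ne i,i+1$, put $Z_j=R_j\otimes L_j+L_j\otimes R_j$, and let
\[
Z=\sum_{j\ne i,i+1}(Z_j+U_j\otimes C_j).
\]
This is the part of Ozsv{\'a}th--Szab{\'o}'s canonical $DD$ differential \cite[Section 3.7]{OSzNew} belonging to the strands away from the crossing. It has degree $(1,0)$. Each $Z_j$ commutes with $e_S,e_W,e_E$, since it leaves $\x\cap\y$, $\x\cup\y$, and $\x\cap\{i\}$ unchanged.

\begin{definition}[Section 6 of \cite{ManionSingular}]\label{def:Global}
The operation on $\X_i^{DD}$ is $Dx_r=D_{\loc}x_r+Zx_r$.
\end{definition}

The two terms are Manion's $\delta^1_{\mathrm{local}}$ and $\delta^1_{\mathrm{external}}$.

\subsection{Checking the \texorpdfstring{$DD$}{DD} relations}
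We will use the identities
\begin{equation}\label{eq:Kill}
Z_jR_{j+1}=Z_jL_{j-1}=0,\qquad L_{j+1}Z_j=R_{j-1}Z_j=0,
\end{equation}
in which the single letter may be placed in either tensor factor. They hold because, in that factor, each term is either not composable or of the form $R_lR_{l+1}$ or $L_{l+1}L_l$.

\begin{lemma}\label{lem:Square}
We have $e_T(\partial Z+Z^2)=0$ for $T=S,W,E$.
\end{lemma}

\begin{proof}
The elements $U_j\otimes C_j$ are central and square to zero. Distant $Z_j$ commute, and adjacent ones have zero product by \eqref{eq:Kill}. Hence $\partial Z+Z^2=\sum_j(U_j\otimes U_j+Z_j^2)$. At an idempotent of one of the three types, $\x$ and $\y$ have no common element in $\{j-1,j\}$. If each contains one of these two elements, then $Z_j^2=U_j\otimes U_j$ there. Otherwise one of them contains neither, and both terms vanish.
\end{proof}

\begin{lemma}\label{lem:Commute}
For each arrow $\xi\co T\to T'$ of \eqref{eq:Triangle}, with indices shifted as above, $Z$ commutes with $e_T\xi e_{T'}$.
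\end{lemma}

\begin{proof}
Since distant letters commute, we need only consider $Z_{i-1}$ with the arrows at $W$, and $Z_{i+2}$ with the arrows at $E$. We show that in these cases the products in both orders vanish.

In type $W$ neither I-state contains $i-1$, so $Z_{i-1}e_W=e_WZ_{i-1}=0$. This handles one order. For the other, the arrows entering $W$ are $R_i\otimes1$ and $1\otimes R_{i+1}R_i$. Left multiplication by $Z_{i-1}$ kills both by \eqref{eq:Kill}, after commuting past $R_{i+1}$. Likewise, right multiplication by $Z_{i-1}$ kills the arrows $L_i\otimes1$ and $1\otimes L_iL_{i+1}$ leaving $W$.

In the same way $Z_{i+2}e_E=e_EZ_{i+2}=0$. By \eqref{eq:Kill}, $Z_{i+2}$ kills the entering arrows $L_{i+1}\otimes1$ and $1\otimes L_iL_{i+1}$ from the left, and the leaving arrows $R_{i+1}\otimes1$ and $1\otimes R_{i+1}R_i$ from the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Global}]
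Write $D_{\loc}x_r=\sum_s m_{rs}x_s$, with $m_{rs}\in e_T\A e_{T'}$ for $x_r$ of type $T$ and $x_s$ of type $T'$. Then
\[
D^2x_r=D_{\loc}^2x_r+(\partial Z+Z^2)x_r+\sum_s(Zm_{rs}+m_{rs}Z)x_s.
\]
Fixing the I-states outside $\{i-1,i,i+1\}$ gives a non-unital dg algebra homomorphism $\B(2)\otimes\B^!(2)\to\A$. It carries the operation of $\X^{DD}$ to $D_{\loc}$ on the corresponding generators, so the first term vanishes by Corollary~\ref{cor:LocalDD}. The second vanishes by Lemma~\ref{lem:Square}. Each $m_{rs}$ is a sum of paths in \eqref{eq:Triangle} with central coefficients, so the third vanishes by Lemma~\ref{lem:Commute}.
\end{proof}

\begin{thebibliography}{MMW21}

\bibitem[AD18]{AlishahiDowlin}
A.~Alishahi and N.~Dowlin, \emph{A link invariant related to Khovanov homology and knot Floer homology}, arXiv:1810.13406.

\bibitem[LOT15]{LOTBimodules}
R.~Lipshitz, P.~Ozsv{\'a}th, and D.~Thurston, \emph{Bimodules in bordered Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015), 525--724.

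\bibitem[LOT18]{LOTBorderedOrig}
R.~Lipshitz, P.~Ozsv{\'a}th, and D.~Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1216.

\bibitem[Man21]{ManionSingular}
A.~Manion, \emph{Singular crossings and Ozsv{\'a}th--Szab{\'o}'s Kauffman-states functor}, Fund. Math. \textbf{253} (2021), 61--120; arXiv:1904.10983.

\bibitem[Man26]{ManionTrivalent}
A.~Manion, \emph{Trivalent vertices and bordered knot Floer homology in the standard basis}, Geom. Topol. \textbf{30} (2026), 529--644; arXiv:2012.07184.

\bibitem[MMW21]{MMW}
A.~Manion, M.~Marengon, and M.~Willis, \emph{Generators, relations, and homology for Ozsv{\'a}th--Szab{\'o}'s Kauffman-states algebras}, Nagoya Math. J. \textbf{244} (2021), 60--118.

\bibitem[OSSz09]{OSSz}
P.~Ozsv{\'a}th, A.~Stipsicz, and Z.~Szab{\'o}, \emph{Floer homology and singular knots}, J. Topol. \textbf{2} (2009), 380--404.

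\bibitem[OSz04]{HFKOrig}
P.~Ozsv{\'a}th and Z.~Szab{\'o}, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OSz18]{OSzNew}
P.~Ozsv{\'a}th and Z.~Szab{\'o}, \emph{Kauffman states, bordered algebras, and a bigraded knot invariant}, Adv. Math. \textbf{328} (2018), 1088--1198.

\bibitem[Ras03]{RasmussenThesis}
J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Zha16]{Zhan}
B.~Zhan, \emph{Combinatorial proofs in bordered Heegaard Floer homology}, Algebr. Geom. Topol. \textbf{16} (2016), 2571--2636.

\end{thebibliography}

\end{document}
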